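\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathbf d}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\osc}{osc}
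\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal continuity of the solution map]{Optimal continuity and H\"older stability of the solution map for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parusi\'nski and Rainer showed that the unordered roots of a monic complex polynomial of degree $d$ depend continuously in $W^{1,q}$, for $1\le q<d/(d-1)$, on coefficients of class $C^d$. They asked whether $C^{d-1,1}$ suffices. We prove that it does, and that even $W^{d,1}$ suffices. More generally, the solution map is continuous on the Triebel--Lizorkin space $F^d_{q/d,\infty}$, and for $q>1$ this is the largest Besov or Triebel--Lizorkin space on which it takes values in $W^{1,q}$. We also find the modulus of continuity. The map is not uniformly continuous on bounded subsets of $C^d$. On bounded sets of smoothness $s>d$ it is H\"older continuous with the optimal exponent $1/d-\max\{1/s,1-1/q\}$, for all $q$ in the above range and with no logarithmic loss.
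\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d\ge2$, let $I\subseteq\R$ be a bounded open interval, and let $a:\ol I\to\C^d$ be continuous. The roots of
\[
P_a(Z)=Z^d+\sum_{j=1}^d a_jZ^{d-j}
\]
form a continuous curve $\La_a$ in the metric space $(\cA_d(\C),\dd)$ of unordered $d$-tuples of complex numbers. We call $a\mapsto\La_a$ the \emph{solution map}. We write $s'=s/(s-1)$ for the exponent conjugate to $s$; in particular $d'=d/(d-1)$.

Parusi\'nski and Rainer \cite{PR18} proved that the solution map is bounded from $C^{d-1,1}(\ol I,\C^d)$ to $W^{1,q}(I,\cA_d(\C))$ for $1\le q<d'$. The equation $Z^d=x$ shows that $q=d'$ is impossible. In \cite{PR24} they proved that the map is continuous on $C^d(\ol I,\C^d)$, and they left open whether convergence in $C^{d-1,1}$ is enough \cite[Remark 1.7]{PR24}. Their recent paper \cite[Theorem 1.1]{PR26} records the same two results. The continuity proof gives no rate of convergence.

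We answer this question and then determine the optimal space of coefficients and the optimal rate.

\subsection{The main results}

Fix an Almgren embedding $\De$ of $\cA_d(\C)$ into a Euclidean space. The space $W^{1,q}(I,\cA_d(\C))$ is metrized by $\|\De\circ f-\De\circ g\|_{W^{1,q}}$. It also carries the intrinsic semimetric $\dd^{1,q}_I$ of \cite{PR24}. Both are recalled in Section~\ref{sec:dval}.

We measure the coefficients in spaces $\cF^s_p$, defined in Section~\ref{sec:spaces} by local polynomial approximation. For $1/s<p<\infty$, $\cF^s_p$ is the Triebel--Lizorkin space $F^s_{p,\infty}(I)$, and $\cF^s_\infty$ is the H\"older--Zygmund space. For $1\le q<d'$ there are continuous inclusions
\[
C^d(\ol I)\subseteq C^{d-1,1}(\ol I)\subseteq W^{d,1}(I)\subseteq\cF^d_{q/d}.
\]

\begin{theorem}\label{thm:cont}
Let $d\ge2$ and $1\le q<d'$. Let $a_n\to a$ in $W^{d,1}(I,\C^d)$ or, more generally, in $\cF^d_{q/d}$. Then $\La_a$ and $\La_{a_n}$ belong to $W^{1,q}(I,\cA_d(\C))$, and
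\[
\|\De\circ\La_a-\De\circ\La_{a_n}\|_{W^{1,q}(I)}+\dd^{1,q}_I(\La_a,\La_{a_n})\to0\quad\text{as }n\to\infty.
\]
If $\la,\la_n$ are continuous parameterizations of the roots of $P_a,P_{a_n}$ and $\la_n\to\la$ uniformly, then $\la_n'\to\la'$ in $L^q(I,\C^d)$.
\end{theorem}

This contains Theorems 1.1, 1.2 and 1.6 of \cite{PR24}. The convergence of metric speeds, energies and lengths deduced there from Theorem 1.2 therefore holds under the weaker hypothesis as well. The space of coefficients cannot be enlarged within the usual scales.

\begin{theorem}\label{thm:space}
Let $d\ge2$ and $1<q<d'$. Let $X$ be $B^s_{p,r}(I)$ or $F^s_{p,r}(I)$, where $s\in\R$ and $0<p,r\le\infty$, with $p<\infty$ for the $F$-spaces. The following are equivalent.
\begin{enumerate}
\item $X$ embeds continuously in $F^d_{q/d,\infty}(I)$.
\item The solution map $X^d\to W^{1,q}(I,\cA_d(\C))$ is well-defined and continuous.
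\item $|g|^{1/d}\in W^{1,q}(I)$ for every continuous $g\in X$.
\end{enumerate}
\end{theorem}

For example, the Zygmund class $B^d_{\infty,\infty}$ has these properties, while $B^d_{p,\infty}$ with $p<\infty$ does not.

Our second main result is quantitative. It applies in particular to $C^{k,\gamma}(\ol I)$ with $s=k+\gamma>d$, and to $W^{s,1}(I)$ with an integer $s>d$.

\begin{theorem}\label{thm:stab}
Let $s>d\ge2$, $1/(s-1)<p\le\infty$ and $1\le q<d'$. Put
\[
\theta:=1-d\,\max\Big\{\frac1s,\,1-\frac1q\Big\}.
\]
For each bounded subset of $\cF^s_p$ there are $C,C_1$ such that, for all $a,b$ in this set,
\begin{equation}\label{eq:stab}
\begin{split}
\|\De\circ\La_a-\De\circ\La_b\|_{W^{1,q}(I)}+\dd^{1,q}_I(\La_a,\La_b)
&\le C\,\|\dd(\La_a,\La_b)\|_{L^\infty}^{\theta}\\
&\le C_1\,\|a-b\|_{L^\infty}^{\theta/d}.
\end{split}
\end{equation}
Any continuous parameterizations $\la,\mu$ of the roots of $P_a,P_b$ satisfy $\|\la'-\mu'\|_{L^q}\le C\|\la-\mu\|_{L^\infty}^\theta$.

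The exponents in \eqref{eq:stab} are optimal, even if $a-b$ is required to be constant. For $s=d$ there is no such estimate: the solution map is not uniformly continuous on bounded subsets of $C^d(\ol I,\C^d)$.
\end{theorem}

Thus, for $s>d$, boundedness and uniform convergence of the coefficients force $W^{1,q}$ convergence of the roots. For $s=d$ this depends on the limit. Let $Z_a$ be the set of $x\in\ol I$ at which all $d$ roots of $P_{a(x)}$ coincide.

\begin{theorem}\label{thm:weak}
Let $d\ge2$ and $1\le q<d'$. Let $X$ be one of $C^d$, $C^{d-1,1}$, $W^{d,1}$, or $\cF^d_p$ with $p>q/d$, and let $a\in X^d$. The following are equivalent.
\begin{enumerate}
\item $Z_a$ has measure zero.
\item The conclusions of Theorem~\ref{thm:cont} hold for every bounded sequence $(a_n)$ in $X^d$ that converges uniformly to $a$.
\end{enumerate}
\end{theorem}

\subsection{Multiparameter versions}

The next theorem extends \cite[Theorem 1.8]{PR24}. In its first part the coefficients need not be bounded.

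\begin{theorem}\label{thm:mult}
Let $d\ge2$ and $1\le q<d'$, and let $U\subseteq\R^m$ be a bounded open box.
\begin{enumerate}
\item The solution map $W^{d,q}(U,\C^d)\to W^{1,q}(U,\cA_d(\C))$ is well-defined and continuous. In particular, it is continuous on $C^{d-1,1}(\ol U,\C^d)$.
\item Let $s=k+\gamma>d$ with $0<\gamma\le1$. On bounded subsets of $C^{k,\gamma}(\ol U,\C^d)$,
\[
\|\De\circ\La_a-\De\circ\La_b\|_{W^{1,q}(U)}\le C\,\|a-b\|_{L^\infty(U)}^{\theta/d}.
\]
\end{enumerate}
\end{theorem}

We do not claim that the space in (1) is optimal.

\subsection{Related work}

For radicals $Z^d=g$, absolute continuity goes back to Colombini, Jannelli and Spagnolo \cite{CJS83}, and the optimal integrability for $g$ in a H\"older class is due to Ghisi and Gobbino \cite{GG13}. Continuity theorems for hyperbolic polynomials and for eigenvalues of normal matrices are proved in \cite{PR24h} and \cite{PR26e}.

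We take from \cite{PR18,PR24} the induction on the degree by Tschirnhausen transformation and splitting, the use of Vitali's theorem, and the sectioning argument. The regularity and continuity theorems of those papers are not used. Our maximal functions are of the type introduced by Calder\'on and Scott \cite{CS78} and by DeVore and Sharpley \cite{DS84}. The idea of applying semialgebraic geometry to piecewise polynomial approximations of a smooth map is due to Yomdin \cite{Yom87}, and the adaptive partitions are in the manner of Birman and Solomjak \cite{BS67}.

\subsection{Outline of the proofs}

\subsubsection*{Continuity}
A stopping time argument (Lemma~\ref{lem:cover}) produces intervals on which the polynomial splits. It leads to a bound for the derivatives of the roots in terms of a maximal function of the coefficients (Theorem~\ref{thm:reg}). On the set where a cluster of roots of $P_a$ collapses to one point, the differences between the nearby roots of $P_{a_n}$ and this point solve an auxiliary equation. Its coefficients can be extended to all of $I$ so that they tend to zero. The bound, applied to the auxiliary equation, gives convergence of the derivatives in measure.

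\subsubsection*{Stability}
The essential case is $q=s'$. Kurdyka's decomposition into quasiconvex sets gives an estimate for any semialgebraic H\"older function along a curve, up to a logarithm (Proposition~\ref{prop:sa}). We apply it separately on each set where the diameter of the root set has a given dyadic size. There the polynomials split, so the H\"older exponent of the roots improves from $1/d$ to $1/(d-1)$. This gain absorbs the logarithm.

\subsection{Organization of the paper}

Sections~\ref{sec:spaces}--\ref{sec:poly} are preparatory. Section~\ref{sec:reg} contains the bound for the roots, and Section~\ref{sec:cont} the convergence theorems. The estimates of Theorem~\ref{thm:stab} are proved in Sections~\ref{sec:sa} and~\ref{sec:stab}. Section~\ref{sec:opt} contains the counterexamples and the proof of Theorem~\ref{thm:space}. Section~\ref{sec:mult} treats several parameters.

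\subsection*{Notation}
After an affine change of variable, $I=(0,1)$. The letters $J,K,Q$ denote nondegenerate compact subintervals of $\ol I$, and $|E|$ is the Lebesgue measure of $E$. On $\C^n$, $|\cdot|$ is the maximum norm and $\|\cdot\|_2$ the Euclidean norm. We put $\|c\|_J=\max_J|c|$, $\|c\|_\infty=\|c\|_{\ol I}$, and $\osc_Jc=\max_{x,y\in J}|c(x)-c(y)|$. The uncentered Hardy--Littlewood maximal operator on $\ol I$ is $\cM$. We often use the following standard fact.
\begin{itemize}
\item[(D)] Two absolutely continuous functions have the same derivative almost everywhere on the set where they coincide.
\end{itemize}

\section{Function spaces}\label{sec:spaces}

\subsection{The spaces $\cF^s_p$}
For $c\in C^0(\ol I,\C^n)$ and an integer $N\ge1$, let $E_N(c,J)$ be the minimum of $\|c-P\|_J$ over polynomial curves $P$ of degree $<N$. Let $P_J$ be a minimizer in each coordinate. Each coordinate of $P_J$ is bounded on $J$ by twice the maximum of the corresponding coordinate of $c$. For $s>1$ put
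\[
M_{s,N}c(x):=\Big(\|c\|_\infty+\sup_{J\ni x}|J|^{-s}E_N(c,J)\Big)^{1/s}.
\]
This function is lower semicontinuous in $x$, subadditive in $c$, and nonincreasing in $N$.

\begin{definition}
Fix an integer $N>s$ and let $0<p\le\infty$. The space $\cF^s_p$ consists of the continuous $c$ with $\|c\|_{\cF^s_p}:=\|(M_{s,N}c)^s\|_{L^p(I)}<\infty$.
\end{definition}

All our results hold for every $N$, so we may enlarge $N$ during a proof. For $1/s<p<\infty$ one has $\cF^s_p=F^s_{p,\infty}(I)$ with equivalent quasinorms \cite[Theorems 3.5.1 and 5.2.1]{Tri92}, and $\cF^s_\infty=B^s_{\infty,\infty}(I)$. These identifications are needed only for Theorem~\ref{thm:space}.

Taylor's formula gives $C^{k,\gamma}(\ol I)\subseteq\cF^{k+\gamma}_\infty$. It also gives $E_k(c,J)\le|J|^k\cM(c^{(k)})(x)$ for $c\in W^{k,1}(I)$ and $x\in J$. The weak type $(1,1)$ of $\cM$ then yields the continuous inclusion
\begin{equation}\label{eq:Wk1}
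W^{k,1}(I)\subseteq\cF^k_p,\qquad k\ge2,\quad 0<p<1.
\end{equation}
Note that $q/d<1$ when $q<d'$.

\subsection{First derivatives}

\begin{lemma}\label{lem:der}
Let $s>1$ and $\Phi=M_{s,N}c$. With $C=C(s,N)$ the following hold.
\begin{enumerate}
\item $\osc_Jc\le C|J|\,\|c\|_\infty^{1-1/s}\inf_J\Phi$. Hence, if $\Phi\in L^1$, then $c$ is absolutely continuous and $|c'|\le C\|c\|_\infty^{1-1/s}\Phi$ almost everywhere.
\item If $s\ge2$ and $\Phi\in L^{s'}$, then $c\in C^1(\ol I)$ and, for all $K$,
\[
\|c'-P_K'\|_K\le C\Big(\int_K\Phi^{s'}\Big)^{s-1},\qquad
\|c'\|_\infty\le C\Big(\int_I\Phi^{s'}\Big)^{s-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $J\subseteq K$, choose $K=K_0\supseteq\dots\supseteq K_\ell\supseteq J$ with $|K_i|=2^{-i}|K|$ and $|K_\ell|<2|J|$. We have $\|P_{K_{i+1}}-P_{K_i}\|_{K_{i+1}}\le2E_N(c,K_i)$. Markov's inequality and telescoping give
\begin{equation}\label{eq:tele}
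\osc_J(c-P_K)\le C|J|\sum_{i=0}^\ell\frac{E_N(c,K_i)}{|K_i|}.
\end{equation}

(1) By homogeneity let $\|c\|_\infty=1$, so that $\Phi\ge1$. Take $K=\ol I$. Then $\osc_JP_K\le C|J|$. For $x\in J$ the sum in \eqref{eq:tele} is at most $\sum_i\min\{2^i,2^{-i(s-1)}\Phi(x)^s\}\le C\Phi(x)$. The second assertion follows from $|J|\inf_J\Phi\le\int_J\Phi$.

(2) We have $E_N(c,K_i)/|K_i|\le(|K_i|\inf_{K_i}\Phi^{s'})^{s-1}$. The sets $K_i\setminus K_{i+1}$, $i<\ell$, and $K_\ell$ are disjoint, and each fills at least half of the corresponding $K_i$. Since $s-1\ge1$, the sum in \eqref{eq:tele} is at most $(2\int_K\Phi^{s'})^{s-1}$. This bounds the Lipschitz constant of $c-P_K$ on $K$. The bound tends to $0$ with $|K|$, so $c'$ has a continuous representative. For the last inequality take $K=\ol I$ and use $\|P_K'\|_\infty\le C\|c\|_\infty\le C\inf\Phi^s$.
\end{proof}

\subsection{Products, compositions and embeddings}

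\begin{lemma}\label{lem:comp}
Let $s>1$ and $\|c\|_\infty\le R$.
\begin{enumerate}
\item For scalar $f,g$ we have $M_{s,2N}(fg)\le C\big(\|f\|_\infty^{1/s}M_{s,N}g+\|g\|_\infty^{1/s}M_{s,N}f\big)$.
\item If $\psi$ is a polynomial map of degree $\le\ell$ with $\psi(0)=0$, then $M_{s,\ell N}(\psi\circ c)\le C\,M_{s,N}c$.
\item If $\psi$ is a $C^\infty$ map on $\C^n=\R^{2n}$ and $\ell\ge s$ is an integer, then $M_{s,\ell N}(\psi\circ c)\le C(1+M_{s,N}c)$.
\end{enumerate}
In \textup{(2)} and \textup{(3)} the constant depends on $\psi$ and $R$.
\end{lemma}

\begin{proof}
For (1), approximate $fg$ on $J$ by the product of the best approximations. For (2), approximate $\psi\circ c$ by $\psi\circ P_J$. For (3), let $T$ be the Taylor polynomial of degree $\ell-1$ of $\psi$ at a point of $c(J)$. Then
\[
\|\psi\circ c-T\circ P_J\|_J\le C(\osc_Jc)^\ell+CE_N(c,J).
\]
Now use $(\osc_Jc)^\ell\le C(\osc_Jc)^s$ and Lemma~\ref{lem:der}(1).
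\end{proof}

\begin{lemma}\label{lem:emb}
If $2\le\sigma<s$ and $p>1/(s-1)$, then $\cF^s_p\subseteq\cF^\sigma_{p_1}$ continuously for some $p_1>1/(\sigma-1)$, with the same $N$.
\end{lemma}

\begin{proof}
Choose $p_1$ with $\max\{0,1/p-s+\sigma\}<1/p_1<\sigma-1$. The case $p_1\le p$ is clear. Otherwise put $\varphi=(M_{s,N}c)^s$ and $\vartheta=1-p/p_1$. Since $\inf_J\varphi\le|J|^{-1/p}\|\varphi\|_{L^p}$, for $x\in J$ we get
\[
E_N(c,J)\le|J|^{s-\vartheta/p}\,\varphi(x)^{1-\vartheta}\|\varphi\|_{L^p}^\vartheta .
\]
Here $s-\vartheta/p\ge\sigma$ and $\varphi^{1-\vartheta}\in L^{p_1}$.
\end{proof}

\section{$d$-valued Sobolev functions}\label{sec:dval}

The space $\cA_d(\C)=\C^d/\mathrm S_d$ has the metric
\[
\dd([z],[w])=d^{-1/2}\min_{\pi\in\mathrm S_d}\|z-\pi w\|_2 .
\]
A \emph{unit form} is a map $\eta(z)=\Re(\zeta z)$ with $|\zeta|=1$. Let $H^\eta_1[z]\le\dots\le H^\eta_d[z]$ be the numbers $\eta(z_i)$ in increasing order. Then
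\begin{equation}\label{eq:HLip}
|H^\eta_k[z]-H^\eta_k[w]|\le\sqrt d\;\dd([z],[w]).
\end{equation}
An \emph{Almgren embedding} is a map $\De=h^{-1/2}(H^{\eta_1},\dots,H^{\eta_h})$, with unit forms $\eta_l$ chosen so that $\De$ is bi-Lipschitz onto its image \cite{Alm00,DLS11}. In particular, the $\eta_l$ span the real dual of $\C$. By definition, $f\in W^{1,q}(U,\cA_d(\C))$ if $\De\circ f\in W^{1,q}(U)$.

For absolutely continuous $\la,\mu:\ol I\to\C^d$, the semimetric of \cite[Definition 3.6]{PR24} is
\[
\dd^{1,q}_I([\la],[\mu])=\|\dd([\la],[\mu])\|_{L^\infty}+\Big\|\max_\pi d^{-1/2}\|\la'-\pi\mu'\|_2\Big\|_{L^q}.
\]
At each $x$ the maximum is over the permutations that realize $\dd([\la(x)],[\mu(x)])$.

All distances in our theorems are controlled by the functions
\[
w_{\eta,\de}(\la,\mu):=\sum_{i,j=1}^d|\eta(\la_i'-\mu_j')|\,\mathbf 1_{\{|\eta(\la_i-\mu_j)|\le\de\}},\qquad\de>0.
\]

\begin{lemma}\label{lem:w}
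Let $\la,\mu:\ol I\to\C^d$ be absolutely continuous, and write $w_{\eta,\de}=w_{\eta,\de}(\la,\mu)$. The following hold almost everywhere.
\begin{enumerate}
\item $C^{-1}\|\la'\|_2\le\|(\De\circ[\la])'\|_2\le C\|\la'\|_2$.
\item If $\sqrt d\,\dd([\la],[\mu])\le\de$, then $\|(\De\circ[\la]-\De\circ[\mu])'\|_2\le\sqrt d\sum_lw_{\eta_l,\de}$.
\item If $\pi\in\mathrm S_d$, then $\|\la'-\pi\mu'\|_2\le w_{\Re,\de}+w_{\Im,\de}$ on the set where $\|\la-\pi\mu\|_2\le\de$.
\item With $u_{kl}=H^\eta_k[\la]-H^\eta_l[\mu]$, we have $w_{\eta,\de}\le d^2\sum_{k,l}|u_{kl}'|\mathbf 1_{\{|u_{kl}|\le\de\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $H^\eta_k[\la]$ are absolutely continuous by \eqref{eq:HLip}. By (D), at almost every point the pairs $(H^\eta_k[\la],(H^\eta_k[\la])')$, $1\le k\le d$, are a permutation of the pairs $(\eta(\la_i),\eta(\la_i'))$. The same holds for $\mu$. This gives (1) and (4), and together with \eqref{eq:HLip} it gives (2). Assertion (3) is immediate from the definition.
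\end{proof}

\section{Monic polynomials}\label{sec:poly}

Let $1\le k\le d$. For $y\in\C^k$ let $P_y$ be the monic polynomial of degree $k$ with coefficient vector $y$, and let $\La(y)$ be its unordered tuple of roots. The roots of a continuous curve of monic polynomials can be parameterized continuously \cite[II.5.2]{Kato76}. On bounded sets,
\begin{equation}\label{eq:holder}
\dd(\La(y),\La(z))\le C|y-z|^{1/k};
\end{equation}
see for instance \cite[Lemma 6.4]{PR24}.

\subsection{Scaling}
Put $\rho(y)=\max_j|y_j|^{1/j}$ and $y^{(r)}=(r^{-j}y_j)_j$ for $r>0$. The roots of $P_{y^{(r)}}$ are those of $P_y$ divided by $r$. By Vieta's formulas and Cauchy's bound,
\begin{equation}\label{eq:cauchy}
\rho(y)/d\le\max\{|\zeta|:P_y(\zeta)=0\}\le2\rho(y).
\end{equation}
If $0<r\le1$, $J=[x_0,x_0+|J|]$ and $c(t)=a^{(r)}(x_0+|J|t)$ for $t\in\ol I$, then
\begin{equation}\label{eq:scale}
M_{s,N}c(t)^s\le\|c\|_\infty+r^{-d}|J|^s\,M_{s,N}a(x_0+|J|t)^s.
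\end{equation}

\subsection{Tschirnhausen form and splitting}
We say that $P_y$ is in \emph{Tschirnhausen form} if $y_1=0$. The polynomial $P_{\tilde y}(Z):=P_y(Z-y_1/k)$ is in this form. The map $y\mapsto\tilde y$ is polynomial of degree $\le k$ and vanishes at $0$.

Let $D\subseteq\C$ be an open disk. Consider the $y$ for which $P_y$ has no root on $\partial D$ and a prescribed number of roots in $D$. They form an open set. On it the coefficients of the monic factor of $P_y$ with these roots are holomorphic, because the power sums of these roots are contour integrals. The same then holds for the complementary factor.

If $y_1=0$ and $y\ne0$, the roots of $P_y$ are not all equal, so $P_z$ splits in this way for $z$ near $y$. Compactness and \eqref{eq:holder} give the following; compare \cite[Section 6]{PR24}.

\begin{lemma}\label{lem:split}
Let $2\le k\le d$.
\begin{enumerate}
\item There are $\omega>0$ and finitely many pairs $(\psi,\psi^*)$ of $C^\infty$ maps on $\C^k$ with the following property. If $y_1=0$ and $\rho(y)=1$, then for one of the pairs
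\[
P_z=P_{\psi(z)}P_{\psi^*(z)}\qquad\text{whenever }|z-y|\le\omega,
\]
where the two factors have positive degree and no common root.
\item The map $\La$ is H\"older continuous with exponent $1/(k-1)$ on each compact subset of $\{y\in\C^k:y_1=0,\ y\ne0\}$.
\end{enumerate}
\end{lemma}

\section{Sobolev regularity of the roots}\label{sec:reg}

Let $q_1\ge1$. We call a nondecreasing function $\Psi:[0,\infty)\to[0,\infty)$ \emph{$q_1$-admissible} if $\Psi(Lt)\le L^{q_1}\Psi(t)$ for all $L\ge1$ and $t\ge0$. Then $\Psi(t_1+t_2)\le2^{q_1}(\Psi(t_1)+\Psi(t_2))$. Moreover $t\mapsto\Psi(rt)$ is $q_1$-admissible for each $r>0$.

\subsection{A covering lemma}

\begin{lemma}\label{lem:cover}
Let $s>1$, $1\le q_1<s'$, $\omega>0$ and $\nu_1,\dots,\nu_n\in[1,s]$. Let $c\in C^0(\ol I,\C^n)$ with $\|c\|_\infty\le1$, and put
\[
\Phi=M_{s,N}c,\qquad\rho=\max_j|c_j|^{1/\nu_j},\qquad\rho_J=\max_J\rho .
\]
There is a family $\cJ$ of intervals with disjoint interiors, whose union is $\{\rho>0\}$ and which is locally finite in this set, such that
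\begin{enumerate}
\item $\osc_Jc_j\le\omega\rho_J^{\nu_j}$ for all $J\in\cJ$ and all $j$;
\item for every $q_1$-admissible $\Psi$,
\[
\sum_{J\in\cJ}|J|\,\Psi\Big(\frac{\rho_J}{|J|}\Big)\le C(s,N,q_1,\omega)\int_I\Psi(\Phi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use a large integer $m\ge4N$, the number $\kappa=(8Nm^N)^{-1}$, and a small $\xi\in(0,\kappa]$. The parameters $m$ and $\xi$ are fixed below, in this order. The \emph{children} of an interval are its $m$ equal parts. An interval $Q$ with $\rho_Q>0$ is \emph{tame} if $E_N(c_j,Q)\le\xi\rho_Q^{\nu_j}$ for all $j$, and \emph{rough} otherwise. A child $Q'$ of a tame $Q$ is \emph{final} if $\min_{Q'}\rho\ge\kappa\rho_Q$.

Build a tree with root $\ol I$ by passing repeatedly to children. Stop at final intervals and at intervals on which $\rho\equiv0$. By uniform continuity, every sufficiently short interval that meets a given compact subset of $\{\rho>0\}$ is tame and has only final children. Thus the final intervals form a locally finite cover of $\{\rho>0\}$. Put $B(Q)=|Q|\Psi(\rho_Q/|Q|)$.

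\emph{Step 1: tame intervals.} Let $Q$ be tame, and let $P_j$ be the best approximation of $c_j$ on $Q$. By Markov's inequality, every $J\subseteq Q$ satisfies
\begin{equation}\label{eq:osctame}
\osc_Jc_j\le\big(2\xi+C(N)|J|/|Q|\big)\rho_Q^{\nu_j}.
\end{equation}
A nonfinal child $Q'$ contains a point at which $|c_j|\le\kappa\rho_Q^{\nu_j}$ for all $j$. Hence $\|c_j\|_{Q'}\le(C_1/m)\rho_Q^{\nu_j}$ with $C_1=C_1(N)\ge1$. For $m\ge C_1$ it follows that $\rho_{Q'}\le(C_1/m)^{1/s}\rho_Q$, and so
\[
B(Q')\le C_1^{q_1/s}\,m^{q_1/s'-1}B(Q).
\]

There are fewer than $2N$ nonfinal children. Indeed, choose $j$ with $\|c_j\|_Q=\rho_Q^{\nu_j}$. If there were $2N$ of them, we would find $N$ points of $Q$, at mutual distances $\ge|Q|/m$, at which $|P_j|\le2\kappa\rho_Q^{\nu_j}$. Lagrange interpolation would give $\|P_j\|_Q\le2\kappa Nm^{N-1}\rho_Q^{\nu_j}\le\rho_Q^{\nu_j}/4$. This contradicts $\|P_j\|_Q\ge(1-\xi)\rho_Q^{\nu_j}$.

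Since $q_1<s'$, we can now fix $m$, independently of $\Psi$, so that
\begin{equation}\label{eq:contract}
\sum_{Q'\text{ nonfinal child of }Q}B(Q')\le\tfrac12B(Q).
\end{equation}
The union $S(Q)$ of the final children of $Q$ has measure at least $|Q|/2$.

\emph{Step 2: summation.} Let $\mathcal T$ be the set of tame nonfinal intervals of the tree. Let $\mathcal T_0\subseteq\mathcal T$ consist of those which are the root or have a rough parent. By \eqref{eq:contract}, $\sum_{\mathcal T}B\le2\sum_{\mathcal T_0}B$.

If $\hat Q$ is rough then, since $\rho\le1$, for some $j$
\[
\xi\rho_{\hat Q}^s\le\xi\rho_{\hat Q}^{\nu_j}<E_N(c_j,\hat Q)\le|\hat Q|^s\inf_{\hat Q}\Phi^s .
\]
For the root we have $\rho_{\ol I}^s\le\|c\|_\infty\le\inf\Phi^s$. Thus each $Q\in\mathcal T_0$ satisfies $\rho_Q/|Q|\le m\xi^{-1/s}\inf_Q\Phi$, and hence $B(Q)\le C\int_{S(Q)}\Psi(\Phi)$. The sets $S(Q)$ have disjoint interiors, so
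\[
\sum_{Q\in\mathcal T}B(Q)\le C\int_I\Psi(\Phi).
\]

\emph{Step 3: the family $\cJ$.} Fix $\xi$ and an integer $m_1$ such that $2\xi+C(N)/m_1\le\omega\kappa^s$. Let $\cJ$ be obtained by cutting each final interval into $m_1$ equal parts. If $J\in\cJ$ comes from a final child of $Q$, then $\rho_J\ge\kappa\rho_Q$, so \eqref{eq:osctame} gives (1). The sum of $B(J)$ over all $J$ coming from the same $Q$ is at most $(mm_1)^{q_1}B(Q)$. Now (2) follows from Step 2.
\end{proof}

\subsection{Boundedness}

\begin{theorem}\label{thm:reg}
Let $d\ge2$, $1\le k\le d$ and $1\le q_1<d'$. Let $a\in C^0(\ol I,\C^k)$ satisfy $\|a\|_\infty\le R$ and $\Phi:=M_{d,N}a\in L^1$. Then every continuous root $\la$ of $P_a$ is absolutely continuous, and for every $q_1$-admissible $\Psi$
\[
\int_I\Psi(|\la'|)\le C(d,N,R,q_1)\int_I\Psi(\Phi).
\]
\end{theorem}

\begin{proof}
We use induction on $k$, for fixed $d$ and all $N$, $R$, $\Psi$. The case $k=1$ is Lemma~\ref{lem:der}(1).

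Let $k\ge2$. The function $\la+a_1/k$ is a root of $P_{\tilde a}$. The term $a_1$ is covered by the case $k=1$, and $M_{d,kN}\tilde a\le C\Phi$ by Lemma~\ref{lem:comp}(2). So we may assume $a_1=0$. After dividing the roots by a constant, we may also assume $\|a\|_\infty\le1$.

Apply Lemma~\ref{lem:cover} to $a$, with $s=d$, $\nu_j=j$, and $\omega$ from Lemma~\ref{lem:split}. Let $J=[x_0,x_0+|J|]\in\cJ$ and $r=\rho_J$. The curve $c(t)=a^{(r)}(x_0+|J|t)$ satisfies $\|c\|_\infty\le1$, meets $\{\rho=1\}$, and has oscillation at most $\omega$. Hence $P_c=P_{\psi\circ c}P_{\psi^*\circ c}$ on $\ol I$, with coprime factors.

By connectedness, $\mu(t)=\la(x_0+|J|t)/r$ is a root of the same factor for all $t$, say the first. By Lemma~\ref{lem:comp}(3) and \eqref{eq:scale},
\[
M_{d,dN}(\psi\circ c)(t)\le C\big(1+|J|\,r^{-1}\Phi(x_0+|J|t)\big).
\]
Apply the induction hypothesis to $\mu$ with the admissible function $t\mapsto\Psi(rt/|J|)$. It shows that $\la$ is absolutely continuous on $J$ and that
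\[
\int_J\Psi(|\la'|)\le C\int_J\Psi\Big(\frac r{|J|}+\Phi\Big)\le C|J|\Psi\Big(\frac{\rho_J}{|J|}\Big)+C\int_J\Psi(\Phi).
\]
Summing over $\cJ$ gives the required bound for the integral over $\{a\ne0\}$.

In particular, taking $\Psi(t)=t$, we see that $\la'$ is integrable on $\{a\ne0\}$. The function $\la$ is continuous, is locally absolutely continuous on $\{a\ne0\}$, and vanishes on $\{a=0\}$. By considering the first and the last zero of $a$ in $[x,y]$, if there are any, we get
\[
|\la(x)-\la(y)|\le\int_{[x,y]\cap\{a\ne0\}}|\la'|.
\]
So $\la$ is absolutely continuous, and $\la'=0$ almost everywhere on $\{a=0\}$. This finishes the proof.
\end{proof}

\begin{corollary}\label{cor:reg}
Let $1\le q<d'$, and let $a$, $\Phi$, $\la$ be as in Theorem~\ref{thm:reg}.
\begin{enumerate}
\item If $\|a\|_\infty\le1$, then $\|\la'\|_{L^q}\le C\|a\|_\infty^{1/k-1/d}\|\Phi\|_{L^q}$.
\item If $a\in W^{d,1}(I,\C^k)$, then $\|\la'\|_{L^q}\le C\max_j\|a_j\|_{W^{d,1}}^{1/j}$.
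\item If $a$ runs through a family for which the functions $\Phi^q$ are uniformly integrable, then so are the functions $|\la'|^q$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $a\not\equiv0$. For (1) and (2) apply Theorem~\ref{thm:reg} to $a^{(r)}$ with $\Psi(t)=t^q$. In (1) take $r=\|a\|_\infty^{1/k}$, so that $M_{d,N}a^{(r)}\le r^{-k/d}\Phi$. In (2) take $r=\max_j\|a_j\|_{W^{d,1}}^{1/j}$ and use \eqref{eq:Wk1}.

In (3) the family is uniformly bounded, since $\|a\|_\infty\le\Phi^d$. Fix $q<q_1<d'$ and take $\Psi(t)=t^q\min\{1,t/T\}^{q_1-q}$ with $T\ge1$. Then
\[
\int_{\{|\la'|>T\}}|\la'|^q\le CT^{-(q_1-q)/2}\int_I\Phi^q+C\int_{\{\Phi>\sqrt T\}}\Phi^q ,
\]
which tends to $0$ uniformly as $T\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cont}}\label{sec:cont}

\begin{proposition}\label{prop:conv}
Let $1\le q<d'$ and let $a_n\to a$ uniformly. Put $\Phi=M_{d,N}a$ and $\Phi_n=M_{d,N}a_n$. Assume that $\Phi\in L^q$ and that the functions $\Phi_n^q$ are uniformly integrable. Let $\la,\la_n$ be continuous parameterizations of the roots, let $\eta$ be a unit form, and let $\de_n\to0$. Put $w_n=w_{\eta,\de_n}(\la_n,\la)$. Then:
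\begin{enumerate}
\item $w_n\to0$ in $L^q(I\setminus Z_a)$.
\item If in addition $M_{d,N}(a_n-a)\to0$ in $L^1$, then $w_n\to0$ in $L^q(I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functions $w_n^q$ are uniformly integrable by Corollary~\ref{cor:reg}(3). By Vitali's theorem, it suffices to show that each subsequence has a further subsequence along which $w_n\to0$ almost everywhere on the set in question.

\emph{Step 1: an auxiliary polynomial.} Consider a pair $(K,D)$ of an interval with rational endpoints and an open disk with rational center and radius. Assume that, for all $x\in K$, the polynomial $P_{a(x)}$ has no root on $\partial D$ and exactly $k\ge1$ roots in $D$. In case (1) we only consider pairs with $k<d$. Let $Y\subseteq K$ be the set where these $k$ roots coincide.

Choose $\psi\in C^\infty(\C^d,\C^k)$ such that, for $y$ near $a(K)$, $P_{\psi(y)}$ is the factor of $P_y$ whose roots lie in $D$. Let $\Theta(y,z)\in\C^k$ be the coefficient vector of $P_{\psi(y)}(Z-\psi_1(z)/k)$. On all of $\ol I$ define
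\[
f_n:=\Theta(a_n,a)-\Theta(a,a).
\]
By the fundamental theorem of calculus, $f_n=\Xi(a_n,a)(a_n-a)$ with a smooth real matrix $\Xi$. Thus $\|f_n\|_\infty\to0$, and Lemma~\ref{lem:comp} gives
\[
M_{d,2dN}f_n\le C\|a_n-a\|_\infty^{1/d}(1+\Phi+\Phi_n)+C\,M_{d,N}(a_n-a).
\]
The right-hand side is bounded in $L^1$, and in case (2) it tends to $0$ in $L^1$. Let $\mu_n$ be a continuous parameterization of the roots of $P_{f_n}$. In both cases Corollary~\ref{cor:reg}(1) shows that $e_n:=|\mu_n'|\to0$ in $L^1$.

On $Y$ we have $\Theta(a,a)=0$, and the root of $P_a$ in $D$ is $-\psi_1(a)/k$. Hence, if $n$ is large, $x\in Y$, and $\la_{n,i}(x),\la_l(x)\in D$, then $\la_{n,i}(x)-\la_l(x)$ is a root of $P_{f_n(x)}$. By (D),
\begin{equation}\label{eq:aux}
|\la_{n,i}'-\la_l'|\le e_n\quad\text{almost everywhere on }Y\cap\{\la_{n,i}\in D,\ \la_l\in D\}.
\end{equation}

\emph{Step 2: pointwise convergence.} There are only countably many pairs $(K,D)$. Passing to a diagonal subsequence, we may assume that $e_n\to0$ almost everywhere for each of them.

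Fix $x\in I$ outside all the exceptional null sets, with $x\notin Z_a$ in case (1). By (D) we may assume that $\eta(\la_l'-\la_j')(x)=0$ whenever $\eta(\la_l-\la_j)(x)=0$. Each root of $P_{a(x)}$ is isolated from the other distinct roots by some pair $(K,D)$, and then $x\in Y$. So by \eqref{eq:holder} and \eqref{eq:aux} there are indices $l=l(n,i)$ with
\[
\la_{n,i}(x)-\la_l(x)\to0,\qquad\la_{n,i}'(x)-\la_l'(x)\to0 .
\]
Suppose $|\eta(\la_{n,i}-\la_j)(x)|\le\de_n$. Then $\eta(\la_l-\la_j)(x)=o(1)$. This quantity takes only finitely many values, so it vanishes for large $n$. Therefore
\[
\eta(\la_{n,i}'-\la_j')(x)=\eta(\la_{n,i}'-\la_l')(x)=o(1).
\]
Thus $w_n(x)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By \eqref{eq:Wk1} it is enough to treat $\cF^d_{q/d}$. Convergence in this space means that $M_{d,N}(a_n-a)\to0$ in $L^q$, and it implies uniform convergence. Theorem~\ref{thm:reg} shows that the roots are in $W^{1,q}$. Since $\Phi_n\le\Phi+M_{d,N}(a_n-a)$, Proposition~\ref{prop:conv}(2) applies.

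Take $\de_n=\sqrt d\,\|\dd(\La_a,\La_{a_n})\|_{L^\infty}+1/n$, which tends to $0$ by \eqref{eq:holder}. The first assertion follows from Lemma~\ref{lem:w}(2) and (3). For the last one take $\de_n=\sqrt d\,\|\la-\la_n\|_\infty+1/n$ and use Lemma~\ref{lem:w}(3) with $\pi=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}, \textup{(1)}$\Rightarrow$\textup{(2)}]
By \eqref{eq:Wk1}, the $\Phi_n$ are bounded in $L^{dp}$ for some $p>q/d$. So the $\Phi_n^q$ are uniformly integrable. Argue as above, using Proposition~\ref{prop:conv}(1).
\end{proof}

The converse implication is Example~\ref{ex:weak}.

\section{Semialgebraic functions along curves}\label{sec:sa}

A semialgebraic subset of $\R^n$ has \emph{complexity} $\le D$ if it is a Boolean combination of sign conditions on at most $D$ polynomials of degree $\le D$. The complexity of a function is that of its graph. By the Tarski--Seidenberg theorem, a set obtained from such data by a fixed first order formula has bounded complexity, whatever the values of the real parameters in the formula. A semialgebraic function on $\R^n$ is $C^1$ on an open semialgebraic set of full measure. See \cite{BCR98}.

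The sets of complexity $\le D$ form finitely many semialgebraic families. Hence Kurdyka's decomposition theorem \cite{Kur92}, in its version with parameters \cite[Section 1]{KP06}, gives the following.

\begin{theorem}\label{thm:kur}
For all $n$ and $D$ there is $L\ge1$ with the following property. Each semialgebraic subset of $\R^n$ of complexity $\le D$ is a union of at most $L$ sets, in each of which any two points $y,z$ are joined by a rectifiable arc of length at most $L\|y-z\|_2$.
\end{theorem}

\begin{proposition}\label{prop:sa}
Let $s\ge2$, $1/s<\beta\le1$ and $0<\tau\le1$. Let $G:\R^n\to\R$ be semialgebraic of complexity $\le D$, with
\[
|G|\le\tau,\qquad|G(y)-G(z)|\le\|y-z\|_2^\beta .
\]
Let $c\in C^0(\ol I,\R^n)$ satisfy $\int_I(M_{s,N}c)^{s'}\le A$. Then $G\circ c$ is absolutely continuous and
\[
\|(G\circ c)'\|_{L^{s'}}\le C(n,D,s,N,\beta,A)\;\tau^{1-\frac1{\beta s}}\log\frac2\tau .
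\]
\end{proposition}

\begin{proof}
\emph{Step 1: $\beta=1$.} Put $u=G\circ c$. By Lemma~\ref{lem:der}(2), $c$ is $C^1$ and $|u'|\le C_0$. Let $\Omega$ be the set of points near which $G$ is $C^1$. By Fubini's theorem, for almost every $y$ we have $c(x)+y\in\Omega$ for almost every $x$. The estimates below are uniform in small $y$, and the $L^{s'}$ norm of the derivative is lower semicontinuous under uniform convergence. So we may assume that $c(x)\in\Omega$ for almost every $x$.

Let $0<t\le C_0$, and let $\kappa\in(0,1/16]$ be a constant to be fixed. By Lemma~\ref{lem:der}(2), $\ol I$ can be divided into at most $C(\kappa)t^{-1/(s-1)}$ intervals $K$, on each of which
\[
c(x)=P_K(x)+\kappa t\,z(x),\qquad\|z'\|_2\le1 .
\]
Fix such a $K$, and put $\Gamma(x,z)=G(P_K(x)+\kappa tz)$ on $\R\times\R^n$. For $\xi\in\R$ let
\[
S_\xi=\big\{(x,z):P_K(x)+\kappa tz\in\Omega,\ |\partial_x\Gamma(x,z)-\xi|\le\kappa t\big\}.
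\]
The complexity of $S_\xi$ is bounded in terms of $n,D,N$ alone. Let $L$ be the corresponding constant from Theorem~\ref{thm:kur}. It does not depend on $\kappa$, so we may fix $\kappa=1/(16L)$. Since $\|\nabla_z\Gamma\|_2\le\kappa t$, we have
\begin{equation}\label{eq:grad}
\|\nabla\Gamma-(\xi,0)\|_2\le2\kappa t\quad\text{on }S_\xi .
\end{equation}

We have $u(x)=\Gamma(x,z(x))$ and $|u'(x)-\partial_x\Gamma(x,z(x))|\le\kappa t$ almost everywhere in $K$. So, for almost every $x\in K$ with $t<|u'(x)|\le2t$, the point $(x,z(x))$ lies in $S_\xi$ for some $\xi\in\kappa t\mathbb Z$ with $t/2\le|\xi|\le3t$. The number of such $\xi$ is bounded.

Suppose that $(x_1,z(x_1))$ and $(x_2,z(x_2))$ lie in the same piece of the decomposition of $S_\xi$ given by Theorem~\ref{thm:kur}. They are joined in $S_\xi$ by an arc of length at most $2L|x_1-x_2|$. Integrating \eqref{eq:grad} along this arc gives
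\[
|u(x_1)-u(x_2)-\xi(x_1-x_2)|\le\tfrac14t\,|x_1-x_2| .
\]
As $|u|\le\tau$ and $|\xi|\ge t/2$, it follows that $|x_1-x_2|\le8\tau/t$. Hence $|\{x\in K:t<|u'|\le2t\}|\le C\tau/t$. Summing over $K$ and using $s'-1=1/(s-1)$, we get
\[
\int_{\{t<|u'|\le2t\}}|u'|^{s'}\le C\,t^{s'}\cdot\frac\tau t\cdot t^{-1/(s-1)}=C\tau .
\]
Now sum over $t=2^i\tau\le C_0$, $i\ge0$. The set $\{|u'|\le\tau\}$ contributes at most $\tau$. We obtain
\begin{equation}\label{eq:lip}
\int_I|u'|^{s'}\le C\tau\log\frac2\tau ,
\end{equation}
which implies the assertion for $\beta=1$.

\emph{Step 2: general $\beta$.} For $i\ge0$ put $\tau_i=2^{-i}\tau$, $L_i=\tau_i^{1-1/\beta}$, and
\[
G^i(y)=\inf_z\big(G(z)+L_i\|y-z\|_2\big).
\]
These functions are $L_i$-Lipschitz and have bounded complexity. Since $r^\beta\le\tau_i+L_ir$ for all $r\ge0$, they satisfy $G-\tau_i\le G^i\le G$. Thus $G=\sum_{i\ge0}G_i$ uniformly, where $G_0=G^0$ and $G_i=G^i-G^{i-1}$ for $i\ge1$.

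The function $G_i/(2L_i)$ is $1$-Lipschitz and bounded by $\tau_i^{1/\beta}$. By \eqref{eq:lip},
\[
\|(G_i\circ c)'\|_{L^{s'}}\le CL_i\Big(\tau_i^{1/\beta}\log\frac2{\tau_i}\Big)^{1/s'}\le C\tau_i^{1-\frac1{\beta s}}\log\frac2{\tau_i}.
\]
Since $\beta s>1$, summation over $i$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

In this section $s>d\ge2$ and $p>1/(s-1)$. All curves have $\cF^s_p$ quasinorm at most $R$, and constants may depend on $d,s,p,N,R$. For such a curve, $(M_{s,N}c)^{s'}$ is bounded in $L^{p(s-1)}$, and $p(s-1)>1$.

\subsection{Sublevel sets of a real function}

\begin{lemma}\label{lem:level}
For real-valued $g$ and all $\ep>0$ we have $\int_{\{|g|\le\ep\}}|g'|^{s'}\le C\ep$.
\end{lemma}

\begin{proof}
Put $\Phi=M_{s,N}g$ and $f=g'$. By Lemma~\ref{lem:der}(2), $f$ is continuous, $\|f\|_\infty\le C$, and $M_{s-1,N}f\le C\cM(\Phi^{s'})$. The maximal theorem in $L^{p(s-1)}$ gives $\int_IM_{s-1,N}f\le C$.

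Apply Lemma~\ref{lem:cover} to a constant multiple of $f$, with $s-1$ in place of $s$ and with $\nu_1=s-1$, $\omega=1/2$, $q_1=1$ and $\Psi(t)=t$. We get intervals $J$ covering $\{f\ne0\}$, on each of which $f$ has constant sign, such that $\sum_J\|f\|_J^{1/(s-1)}\le C$. As $g$ is monotone on $J$,
\[
\int_{J\cap\{|g|\le\ep\}}|g'|^{s'}\le2\ep\,\|f\|_J^{1/(s-1)} .
\]
Sum over $J$.
\end{proof}

\subsection{A localized estimate}
For $c=(a,b)$ with values in $\C^d\times\C^d$, put $\rho(c)=\max\{\rho(a),\rho(b)\}$ and $c^{(r)}=(a^{(r)},b^{(r)})$.

\begin{lemma}\label{lem:shell}
Let $G:\C^{2d}\to\R$, $\beta$ and $\tau$ be as in Proposition~\ref{prop:sa}, and let $0<r\le1$. Then $u_r:=r\,G\circ c^{(r)}$ is absolutely continuous and
\[
\|u_r'\|_{L^{s'}(\{\rho(c)\le r\})}\le C\,r^{1-\frac ds}\,\tau^{1-\frac1{\beta s}}\log\frac2\tau .
\]
The constant depends also on $\beta$ and on the complexity of $G$, but not on $r$ or $\tau$.
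\end{lemma}

\begin{proof}
Absolute continuity follows from Proposition~\ref{prop:sa}. Put $\Phi=M_{s,N}c$ and $m(J)=(r^d/|J|)^{1/(s-1)}$. We first cover $\{\rho(c)\le r\}$ by finitely many intervals $J$ such that
\begin{equation}\label{eq:goodcover}
\rho(c)\le2r\text{ on }J,\qquad\int_J\Phi^{s'}\le m(J),\qquad\sum_Jm(J)\le C .
\end{equation}

Let $\mathcal K$ consist of the closures of those components of $\{\rho(c)<2r\}$ which meet $\{\rho(c)\le r\}$. It is finite by uniform continuity. We claim that $\sum_{\mathcal K}m(K)\le C$. This is clear if $\mathcal K=\{\ol I\}$. Otherwise each $K\in\mathcal K$ contains a point where $\rho(c)=2r$. Then the real or imaginary part $g$ of some $a_j$ or $b_j$ satisfies $\osc_Kg\ge r^j/2$ and $\|g\|_K\le(2r)^j$. By H\"older's inequality,
\[
m(K)\le\Big(\frac{r^j}{|K|}\Big)^{s'-1}\le Cr^{-j}\int_K|g'|^{s'} .
\]
By Lemma~\ref{lem:level}, the sum over all $K$ that belong to the same $g$ is bounded. There are $4d$ choices of $g$, so the claim follows.

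Keep each $K$ with $\int_K\Phi^{s'}\le m(K)$. Cover each of the others by subintervals $J$ with $\int_J\Phi^{s'}=m(J)$, as follows. Choose them consecutively from the left as long as this is possible, and add one that ends at the right endpoint of $K$. Such intervals exist because, as $J$ grows, the integral increases continuously from $0$ while $m(J)$ decreases from $\infty$. The process stops because $m(J)\ge m(K)$. Almost every point is covered at most twice, so \eqref{eq:goodcover} holds.

For $J=[x_0,x_0+|J|]$ in this cover, put $\gamma(t)=c^{(r)}(x_0+|J|t)$. By \eqref{eq:scale} and \eqref{eq:goodcover},
\[
\int_I(M_{s,N}\gamma)^{s'}\le2^d+\frac1{m(J)}\int_J\Phi^{s'}\le2^d+1 .
\]
Proposition~\ref{prop:sa} now gives
\[
\int_J|u_r'|^{s'}=r^{s'}|J|^{1-s'}\int_I|(G\circ\gamma)'|^{s'}\le C\,m(J)\Big(r^{1-\frac ds}\tau^{1-\frac1{\beta s}}\log\frac2\tau\Big)^{s'} .
\]
Sum over $J$.
\end{proof}

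\subsection{The case $q=s'$}

\begin{proposition}\label{prop:corner}
Let $\la,\mu$ be continuous parameterizations of the roots of $P_a,P_b$. Suppose that $\sqrt d\,\dd(\La_a,\La_b)\le\de$ on $\ol I$, where $\de>0$. Then, for every unit form $\eta$,
\[
\|w_{\eta,\de}(\la,\mu)\|_{L^{s'}}\le C\de^{1-d/s}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:emb} with $\sigma=d$ and Theorem~\ref{thm:reg}, $\la$ and $\mu$ are absolutely continuous with derivatives bounded in $L^{s'}$. So we may assume $\de\le1$. By Lemma~\ref{lem:w}(4) it suffices to prove, for $u=H^\eta_k\circ\La_a-H^\eta_l\circ\La_b$, that
\begin{equation}\label{eq:goal}
\|u'\|_{L^{s'}(\{|u|\le\de\})}\le C\de^{1-d/s}.
\end{equation}
We use the hypothesis only in the following form: at each point, the roots of $P_a$ and $P_b$ can be matched within distance $\de$.

\emph{Step 1: reduction to Tschirnhausen form.} The Tschirnhausen transformation replaces $u$ by $u+v$, where $v=\eta(a_1-b_1)/d$ and $|v|\le\de$. Apply Proposition~\ref{prop:sa} to the curve $v$, with $\beta=1$ and $G$ the identity truncated at $\pm\de$. It gives
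\[
\|v'\|_{L^{s'}}\le C\de^{1-1/s}\log(2/\de)\le C\de^{1-d/s}.
\]
The new roots are matched within $2\de$, and $|u+v|\le2\de$ where $|u|\le\de$. The new coefficients are bounded in $\cF^s_p$, for a larger $N$, by Lemma~\ref{lem:comp}(2). After replacing $\de$ by $2\de$ and dividing all roots by a constant, we may therefore assume that $a_1=b_1=0$ and that $c=(a,b)$ satisfies $\rho(c)\le1$.

\emph{Step 2: two semialgebraic functions.} Let $g(y,z)=H^\eta_k(\La(y))-H^\eta_l(\La(z))$. This function is semialgebraic, and $u=r\,g\circ c^{(r)}$ for every $r>0$. Consider
\begin{align*}
S_0&=\{(y,z):y_1=z_1=0,\ \rho(y)\le1,\ \rho(z)\le1\},&\beta_0&=1/d,\\
S_1&=\{(y,z)\in S_0:\rho(y)\ge1/(8d),\ \rho(z)\ge1/(8d)\},&\beta_1&=1/(d-1).
\end{align*}
By \eqref{eq:HLip}, \eqref{eq:holder} and Lemma~\ref{lem:split}(2), there is $L=L(d)\ge1$ such that, on $S_i$, $g$ is bounded by $L$ and $\beta_i$-H\"older with constant $L$. The function
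\[
g_i(y)=\min_{z\in S_i}\big(L^{-1}g(z)+\|y-z\|_2^{\beta_i}\big),\qquad y\in\C^{2d},
\]
extends $L^{-1}g|_{S_i}$ and is $\beta_i$-H\"older with constant $1$. Its truncations $G_{i,\tau}=\max\{-\tau,\min\{\tau,g_i\}\}$ have complexity bounded in terms of $d$. Note that $\beta_i>1/s$.

\emph{Step 3: small roots.} Let $r_0$ be the smallest of the numbers $1,\frac12,\frac14,\dots$ that is at least $\min\{1,4d\de\}$. Then $r_0\le8d\de$. On $\{\rho(c)\le r_0\}$ we have $u=Lr_0\,G_{0,1}\circ c^{(r_0)}$. By (D) and Lemma~\ref{lem:shell},
\[
\|u'\|_{L^{s'}(\{\rho(c)\le r_0\})}\le Cr_0^{1-d/s}\le C\de^{1-d/s}.
\]

\emph{Step 4: the remaining scales.} Let $r=2^ir_0\le1$ with $i\ge1$, so that $r\ge4d\de$. Put
\[
X_r=\{r/2<\rho(c)\le r\}\cap\{|u|\le\de\}.
\]
At a point of $X_r$, one of the two polynomials has a root of modulus at least $r/(2d)$, by \eqref{eq:cauchy}. The other then has a root of modulus at least $r/(4d)$. By \eqref{eq:cauchy} again, $c^{(r)}\in S_1$ on $X_r$. Hence $u=Lr\,G_{1,\de/r}\circ c^{(r)}$ on $X_r$. By (D) and Lemma~\ref{lem:shell},
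\[
\|u'\|_{L^{s'}(X_r)}\le Cr^{1-\frac ds}\Big(\frac\de r\Big)^{1-\frac{d-1}s}\log\frac{2r}\de
=C\de^{1-\frac ds}\Big(\frac\de r\Big)^{\frac1s}\log\frac{2r}\de .
\]
The sum over the dyadic $r\ge\de$ is at most $C\de^{1-d/s}$. Together with Step 3, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:stab}]
Put $\sigma=s$ if $q\le s'$, and $\sigma=q'$ if $s'<q<d'$. Then $d<\sigma\le s$, $q\le\sigma'$ and $\theta=1-d/\sigma$. By Lemma~\ref{lem:emb}, Proposition~\ref{prop:corner} applies with $\sigma$ in place of $s$. Thus
\[
\|w_{\eta,\de}(\la,\mu)\|_{L^q}\le C\de^\theta\qquad\text{whenever }\de>\sqrt d\,\|\dd(\La_a,\La_b)\|_{L^\infty}.
\]
Lemma~\ref{lem:w}(2) and (3) give the first inequality in \eqref{eq:stab}. The terms without derivatives cause no difficulty, since $\dd(\La_a,\La_b)$ is bounded and $\theta<1$. The second inequality is \eqref{eq:holder}. For the estimate on parameterizations, let $\de$ decrease to $\sqrt d\,\|\la-\mu\|_\infty$ and use Lemma~\ref{lem:w}(3).
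\end{proof}

\section{Optimality of the results}\label{sec:opt}

\subsection{The H\"older exponent}
By Lemma~\ref{lem:w}(1), we can fix $L$ so large that
\[
\|\mu'\|_2\le L^{-1/d'}\|\la'\|_2\quad\text{implies}\quad\|(\De\circ[\la]-\De\circ[\mu])'\|_2\ge c_0\|\la'\|_2
\]
almost everywhere, with some $c_0>0$. The same lower bound then holds for the derivative term in $\dd_I^{1,q}$. Recall that the roots of $Z^d=g$ have speed $d^{-1}|g'||g|^{-1/d'}$ where $g\ne0$.

\begin{example}\label{ex:zero}
Let $P_a=Z^d-x$ and $P_b=P_a-\ep$. (This family is used in \cite[Section 5]{PR24} to rule out continuity in the weak $L^{d'}$ norm.) The implication above applies on $(0,\ep/L)$. So the $W^{1,q}$ distance of $\La_a$ and $\La_b$ is at least a constant times
\[
\|x^{-1/d'}\|_{L^q(0,\ep/L)}=C\ep^{\frac1d-(1-\frac1q)}.
\]
\end{example}

\begin{example}\label{ex:osc}
Let $s\ge d$ and $0<t\le1$. Put $P_a=Z^d-t^se^{ix/t}$ and $P_b=P_a-\ep$, where $\ep=(L+1)t^s$. The coefficients are bounded, uniformly in $t$, in $\cF^s_\infty$, in $C^{k,\gamma}$ for $k+\gamma=s$, and in $C^s$ if $s$ is an integer. The roots of $P_a$ have speed $t^{s/d-1}/d$, and the implication above applies on all of $I$. So the distance of $\La_a$ and $\La_b$ is at least a constant times
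\[
\ep^{\frac1d-\frac1s}.
\]
For $s=d$ this does not tend to zero with $\ep$.
\end{example}

The two examples show that $\theta/d$ cannot be increased in \eqref{eq:stab}. By \eqref{eq:holder}, neither can $\theta$. This completes the proof of Theorem~\ref{thm:stab}.

\subsection{Uniform convergence of the coefficients}

\begin{example}\label{ex:weak}
Let $a$ be as in Theorem~\ref{thm:weak}, with $|Z_a|>0$. Put $P_{a_n}=P_a-n^{-d}e^{idnx}$. Then $a_n-a$ is bounded in $C^d$ and tends to $0$ uniformly. On $Z_a$ all roots of $P_a$ equal $\zeta=-a_1/d$, and the roots of $P_{a_n}$ are $\zeta+n^{-1}e^{inx+2\pi ij/d}$. By (D), almost everywhere on $Z_a$ we have $\la_j'=\zeta'$ and $|\la_{n,j}'-\zeta'|=1$ for all $j$. As in the proof of Lemma~\ref{lem:w}, it follows that
\[
\|(\De\circ\La_{a_n}-\De\circ\La_a)'\|_2^2=h^{-1}\sum_{l,j}\eta_l(\la_{n,j}'-\zeta')^2\ge c_0>0
\]
almost everywhere on $Z_a$. This proves (2)$\Rightarrow$(1) in Theorem~\ref{thm:weak}.
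\end{example}

\subsection{Proof of Theorem~\ref{thm:space}}
Put $p_0=q/d$. Since $q>1$, we have $d>1/p_0$, and so $F^d_{p_0,\infty}(I)=\cF^d_{p_0}$. Thus (1)$\Rightarrow$(2) is Theorem~\ref{thm:cont}. For (2)$\Rightarrow$(3), take $P_a=Z^d-g$ and note that $|g|^{1/d}=\dd(\La_a,[0])$.

It remains to prove (3)$\Rightarrow$(1). We first check that (1) holds unless we are in one of the following cases:
\begin{itemize}
\item[(a)] $s<d$;
\item[(b)] $s-1/p<d-1/p_0$;
\item[(c)] $X=B^s_{p,r}$, $s-1/p=d-1/p_0$ and $r>p_0$;
\item[(d)] $X=B^d_{p,r}$ and $p_0\le p<r$.
\end{itemize}
Assume that none of them occurs. If $s=d$, then $p\ge p_0$, and $r\le p$ in the Besov case. So $X\subseteq\cF^d_p\subseteq\cF^d_{p_0}$. If $s>d$ and $s-1/p>d-1/p_0$, then (1) is the subcritical embedding on a bounded interval \cite[Section 3.3.1]{Tri83}. If $s>d$ and $s-1/p=d-1/p_0$, then $p<p_0$. In this case $F^s_{p,r}\subseteq F^d_{p_0,\infty}$ for all $r$, and $B^s_{p,r}\subseteq F^d_{p_0,\infty}$ for $r\le p_0$, by the embeddings of Jawerth and Franke; see \cite{ST95}.

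In each of the cases (a)--(d) we now construct a function that violates (3). Fix a nonzero $\phi\in C_c^\infty(0,1)$ with sufficiently many vanishing moments. Let $n_k\ge1$ be integers with $\sum_kn_k2^{-k}<\infty$, and let $0<A_k\to0$. For all $k\ge k_0$, with $k_0$ large, we can place $n_k$ dyadic intervals of length $2^{-k}$ in $\ol I$, all with disjoint interiors. On each of them put the translate of $A_k\phi(2^k\,\cdot)$, and let $g$ be the sum of these functions. Then $g$ is continuous.

The atomic decomposition theorem \cite[Theorem 13.8]{Tri97} and H\"older's inequality on each dyadic interval give, respectively,
\[
\|g\|_{B^\sigma_{p,r}}\le C\big\|\big(2^{k(\sigma-1/p)}n_k^{1/p}A_k\big)_k\big\|_{\ell^r},\qquad
\int_I\big|(|g|^{1/d})'\big|^q\ge c_0\sum_{k\ge k_0}T_k,
\]
where $T_k=n_kA_k^{p_0}2^{k(q-1)}$. We also use that $B^\sigma_{p,\infty}\subseteq X$ for $\sigma>s$.

In case (a), choose $\max\{s,0\}<\sigma<d$, $n_k=\lceil2^k/k^2\rceil$ and $A_k=2^{-k\sigma}$. Then $g\in B^\sigma_{p,\infty}$ and $T_k\to\infty$.

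In cases (b) and (c), choose $n_k=1$ and $A_k=k^{-1/p_0}2^{-k(d-1/p_0)}$. Then $T_k=1/k$. In case (b), $g\in B^\sigma_{p,\infty}$ with $\sigma=d-1/p_0+1/p>s$. In case (c), $g\in X$ because $(k^{-1/p_0})_k\in\ell^r$.

In case (d), put $\ep=p_0/p\in(0,1]$ and choose
\[
n_k=\Big\lceil\frac{2^k}{k(\log k)^{1+\ep}}\Big\rceil,\qquad A_k=2^{-kd}(\log k)^{(1+\ep)/p}.
\]
Then $g\in X$ because $(k^{-1/p})_k\in\ell^r$, and $T_k\ge k^{-1}(\log k)^{\ep^2-1}$.

In all four cases $g\in X$ and $\sum_kT_k=\infty$, so (3) fails. \qed

\section{Proofs of the multiparameter versions}\label{sec:mult}

We prove Theorem~\ref{thm:mult}. Write $U=I_1\times U'$ and $x=(x_1,x')$. The other coordinate directions are treated in the same way.

(1) Let $a_n\to a$ in $W^{d,q}(U,\C^d)$, and put $F=\De\circ\La_a$ and $F_n=\De\circ\La_{a_n}$. By \eqref{eq:cauchy}, $|F_n|\le C(1+|a_n|)$. By continuity of $\La$, $F_n\to F$ in measure. Hence $F_n\to F$ in $L^q(U)$.

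For almost every $x'$ we have $a(\cdot,x')\in W^{d,q}(I_1)$, and Corollary~\ref{cor:reg}(2) gives
\[
\|\partial_1F(\cdot,x')\|_{L^q(I_1)}\le C\big(1+\|a(\cdot,x')\|_{W^{d,q}(I_1)}\big).
\]
The same holds for $F_n$. By Fubini's theorem, $F$ and $F_n$ belong to $W^{1,q}(U)$.

Every subsequence has a further subsequence along which $a_n(\cdot,x')\to a(\cdot,x')$ in $W^{d,q}(I_1)$ for almost every $x'$. For such $x'$, Theorem~\ref{thm:cont} gives
\[
\int_{I_1}|\partial_1F_n(x_1,x')-\partial_1F(x_1,x')|^q\,dx_1\to0 .
\]
These integrals are dominated by $C\big(1+\|a_n(\cdot,x')\|_{W^{d,q}}^q+\|a(\cdot,x')\|_{W^{d,q}}^q\big)$, which converges in $L^1(U')$. The generalized dominated convergence theorem yields $\partial_1F_n\to\partial_1F$ in $L^q(U)$.

(2) The restrictions of $a$ and $b$ to the segments $I_1\times\{x'\}$ are bounded in $C^{k,\gamma}(\ol I_1)$, uniformly in $x'$. Raise \eqref{eq:stab} to the power $q$ and integrate over $U'$. \qed

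\end{document}
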